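\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\kA}{\mathcal A}
\newcommand{\kB}{\mathcal B}
\newcommand{\kE}{\mathcal E}
\newcommand{\kF}{\mathcal F}
\newcommand{\kM}{\mathcal M}
\newcommand{\sH}{\mathsf H}
\newcommand{\se}{\mathsf e}
\newcommand{\sm}{\mathsf m}
\newcommand{\nn}{\vec{\mathsf n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[Curvature of the multilayer model on a torus]{Curvature of the multilayer model of the fractional quantum Hall effect on a torus}
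\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The wave functions of Keski-Vakkuri and Wen form a hermitian holomorphic bundle over the space $E^g$ of independent fluxes in $g$ layers. Burban and Klevtsov proved that its many-body metric is projectively flat when the coupling matrix $K$ is primary. We show that this fails for general $K$, and that for two coupled layers on a generic torus their condition is necessary.

Our main result is that flatness is restored as the number of particles grows. Under an explicit inequality on $K$, the curvature converges at every flux to the scalar form given by $K^{-1}$. The inequality holds whenever each layer has filling factor at least $1/11$, and in particular for the non-primary Halperin state $(3,3,1)$. No screening property or spectral gap is assumed.
\end{abstract}

\maketitle

\section{Introduction}

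Several parallel electron layers in a strong magnetic field have a whole matrix of Hall conductances, since a current in one layer induces a transverse voltage in the others. On a torus, each layer can be threaded by its own Aharonov--Bohm flux. The ground states form a vector bundle over the space of fluxes, and the conductances are read off from its curvature \cite{NTW,YM}. The first Chern class determines their average over all fluxes and all ground states. Whether each state at each flux has the quantized value is a question about the metric.

We recall the model of \cite{KVW}, in the notation of \cite{BK}. Let $E=\CC/(\ZZ+\tau\ZZ)$, $t=\operatorname{Im}\tau>0$ and $A=E^g$. A \emph{Wen matrix} is a symmetric positive definite $g\times g$ matrix $K$ with non-negative integer entries and diagonal entries of equal parity, such that $\vec u=K^{-1}\vec e$ has positive entries; here $\vec e=(1,\dots,1)^\top$. The number $u_k$ is the filling factor of the $k$-th layer. Let $\delta=\det K$ and $\rho=\delta\sum u_k$. The matrix is \emph{primary} if $\gcd(\delta,\rho)=1$.

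The particle numbers are $\nn=(n_1,\dots,n_g)^\top=d\vec u\in\ZZ^g$, where $d$ is a positive integer, and $n=\sum n_k$. For a particle $p\in\{1,\dots,n\}$, let $\se_p\in\ZZ^g$ be the standard basis vector of its layer. Put $K(p,q)=\se_p^\top K\se_q$ and $\vec w=\sum_p z_p\se_p$. The wave functions at flux $\vec\xi\in\CC^g$ are
\[
\Phi_{\vec c}=\Theta[\vec c,\vec 0](K\vec w+\vec\xi\,|\,\tau K)\prod_{p<q}\vartheta(z_p-z_q)^{K(p,q)},\qquad \vec c\in K^{-1}\ZZ^g/\ZZ^g,
\]
where $\vartheta$ is the odd Jacobi theta function.

Burban and Klevtsov \cite[Section 7]{BK} showed that these functions form a holomorphic frame of a simple bundle $\kB$ of rank $\delta$ on $A$. This bundle has two hermitian metrics. The center-of-mass metric $h_c$ is always projectively flat. The physical one is the many-body metric $h_{\nn}$, which they proved to be projectively flat for primary $K$.

To state our results, put $U=\operatorname{diag}(u_1,\dots,u_g)$ and
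\begin{equation}\label{E:Kstar}
K_*=K-2K(K+U^{-1})^{-1}K .
\end{equation}
We write $M[v]=v^\top Mv$.

\begin{definition}\label{D:screening}
A Wen matrix is \emph{screening} if there are linearly independent vectors $v_1,\dots,v_g\in\ZZ^g$ such that, for every $k$, we have $K_*[v_k-s]<2$ for some $s$ in the real span of $v_1,\dots,v_{k-1}$.
\end{definition}

We prove the following.
\begin{itemize}
\item If $K$ is screening then, for every $\tau$, a constant multiple of $h_{\nn}$ converges to $h_c$ in $C^\infty(A)$ as $n\to\infty$. The curvature $R_{\nn}$ of $h_{\nn}$ satisfies
\begin{equation}\label{E:limit}
\frac{i}{2\pi}R_{\nn}\longrightarrow-\frac{i}{2t}\sum_{k,l=1}^g(K^{-1})_{kl}\,d\xi_k\wedge d\bar\xi_l\cdot\mathrm{Id}_{\kB}
\end{equation}
uniformly on $A$; see Theorem \ref{T:main}. The limit is independent of the flux, which is new also for the primary matrices with coupled layers.
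\item The matrix $K$ is screening if all $u_k\ge 1/11$. So are all Halperin matrices $(m,m,l)$ with $m\le15$, and a proportion one of all bilayer Wen matrices; see Corollary \ref{C:examples}.
\item The limit cannot be omitted. If $dK^{-1}$ is not integral, then $h_{\nn}$ is not projectively flat for any $\tau$. Unless $K$ is diagonal, the two sides of \eqref{E:limit} are never equal; see Theorem \ref{T:obstruction}.
\item For two coupled layers and any $\nn$, the metric $h_{\nn}$ is projectively flat for generic $\tau$ if and only if $K$ is primary; see Theorem \ref{T:bilayer}.
\end{itemize}
Thus exact flatness for all Wen matrices is false. We do not decide whether \eqref{E:limit} holds for all Wen matrices, and we obtain no rate of convergence; see Remark \ref{R:open}.

The closest earlier works are the following. Burban and Klevtsov \cite{BK2} computed the curvature when all layers carry the same flux. Eum \cite{Eum} proved asymptotic projective flatness for a single layer in any genus. The Chern characters in higher genus were found in \cite{KZ,AD}. On a torus, a change of the common flux is undone by translating all particles, and it is this symmetry that settles the primary case.

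No such symmetry exists for the \emph{relative} fluxes. What is needed there is screening of relative charges in a multi-component Coulomb gas. In the physics literature such screening is a hypothesis, supported by simulations \cite{BGN,Herland}.

Our proof makes the energy--entropy argument of Kosterlitz and Thouless \cite{KT} rigorous for this gas. We define a stiffness matrix and bound it above by $K_*$, using holomorphy. We then show that it obeys the lower bound predicted by Nelson and Kosterlitz \cite{NK}, unless it vanishes. For lattice height models, results on this gap are given in \cite{Lammers,OAI}; we do not use them. We borrow from \cite{MR} the idea of making the Coulomb interaction local by adding a divergence-free field. The renormalized electric energy is used as in \cite{SS}. The near-additivity of a monotone quantity at most scales is a device from homogenization \cite{AKM}.

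Section \ref{S:Gram} expresses the metric through the law of $\vec w$, and Section \ref{S:finite} treats finitely many particles. Sections \ref{S:field} and \ref{S:stiffness} introduce the electric field and the stiffness. The lower bound is proved in Section \ref{S:transport}, and the main theorem in Section \ref{S:limit}.

\smallskip
\noindent\emph{List of notation}.
\begin{itemize}
\item We write $z=x+\tau y$ and $\vec w=\vec x+\tau\vec y$ with real coordinates, and $\vec a=\operatorname{Im}\vec\xi/t$.
\item The function $\|\vartheta\|(z)=|\vartheta(z)|e^{-\pi ty^2}$ is defined on $E$.
\item $\PP$ is the probability measure on $E^n$ with density proportional to $\prod_{p<q}\|\vartheta\|(z_p-z_q)^{2K(p,q)}$.
\item $\nu$ is the law of $\vec w\in A$ under $\PP$, and $\hat\nu(\vec m)=\int e^{2\pi i\vec m^\top\vec y}d\nu$ for $\vec m\in\ZZ^g$.
\item Constants $C,c>0$ may depend on $K$ and $\tau$, but never on $n$.
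\end{itemize}

\section{The Gram matrix and the center of mass}\label{S:Gram}

The many-body scalar product is the integral of $\Phi\overline{\Phi'}$ against the weight $\prod_p\exp(-2\pi t(dy_p^2+2y_p\vec a^\top\se_p))$. Since $\sum_qK(p,q)=d$, all real numbers $\lambda_p$ satisfy
\begin{equation}\label{E:laplacian}
\sum_{p<q}K(p,q)(\lambda_p-\lambda_q)^2=d\sum_p\lambda_p^2-K\Bigl[\sum_p\lambda_p\se_p\Bigr].
\end{equation}
Take $\lambda_p=y_p$ and put $H_{\vec c}=\Theta[\vec c,\vec0](K\vec w+\vec\xi\,|\,\tau K)$. Up to a constant independent of $\vec\xi$, the Gram matrix of the $\Phi_{\vec c}$ is then
\begin{equation}\label{E:Gram}
C_\nu(\vec\xi\,)_{\vec c,\vec c\,'}=\int_AH_{\vec c}\,\overline{H_{\vec c\,'}}\;e^{-2\pi t(K[\vec y]+2\vec a^\top\vec y)}\,d\nu(\vec w).
\end{equation}
The metric $h_c$ is given by the same formula with the Haar measure in place of $\nu$. The mean of the integrand over $\vec x$ vanishes for $\vec c\neq\vec c\,'$. For $\vec c=\vec c\,'$ it equals
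\begin{equation}\label{E:diag}
e^{2\pi tK^{-1}[\vec a]}\sum_{\vec k\in\vec c+\ZZ^g}e^{-2\pi tK[\vec k+\vec y+K^{-1}\vec a]}.
\end{equation}
Hence the Gram matrix of $h_c$ is a constant times $e^{2\pi tK^{-1}[\vec a]}I$. Its curvature $R_c$ is the one that appears on the right of \eqref{E:limit}.

\begin{lemma}\label{L:Fourier}
If $h_{\nn}$ is projectively flat, then $\hat\nu(\vec m)=0$ for all $\vec m\notin K\ZZ^g$. If $R_{\nn}=R_c$, then $\hat\nu(\vec m)=0$ for all $\vec m\ne0$.
\end{lemma}

\begin{proof}
On a compact K\"ahler manifold, a projectively flat metric becomes Hermite--Einstein after multiplication by a positive function. A simple bundle has at most one Hermite--Einstein metric up to a constant \cite[Sections 2.1 and 2.2]{LT}. So in the first case $h_{\nn}=\lambda h_c$ for a function $\lambda$, and the diagonal entries of $C_\nu$ are all equal. In the second case $\log\lambda$ is moreover pluriharmonic on $A$, hence constant.

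Put $\vec\xi=K(\vec x\,'+\tau\vec y\,')$. The function $e^{-2\pi tK^{-1}[\vec a]}(C_\nu)_{\vec c,\vec c}$ is the $\nu$-average of the translates by $\vec w$ of a fixed function of $\vec x\,'+\tau\vec y\,'\in A$. By \eqref{E:diag}, its integral against $e^{-2\pi i\vec m^\top\vec y\,'}$ is $\hat\nu(\vec m)e^{2\pi i\vec m^\top\vec c}$ times a positive number independent of $\vec c$. Both claims follow.
\end{proof}

\section{Projective flatness for finitely many particles}\label{S:finite}

\begin{theorem}\label{T:obstruction}
Let $\tau$ and $\nn$ be arbitrary.
\begin{enumerate}
\item If $h_{\nn}$ is projectively flat, then $dK^{-1}$ is an integer matrix.
\item If $K$ is not diagonal, then $R_{\nn}\ne R_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\vec e_k$ be the $k$-th basis vector. Put $\vec m_k=d\vec e_k-n_kK\vec e_k$ and $N=n_k(d-n_kK_{kk})$. By Lemma \ref{L:Fourier}, it suffices to prove that
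\[
\hat\nu(\vec m_k)=(-1)^Ne^{-\pi N/2t}.
\]
If $N=0$ then $\vec m_k=0$, so let $N>0$. In the following sums and products, $p$ runs over the $k$-th layer and $q$ over the other layers. We have $\sum K(p,q)=N$ and $Y:=\sum K(p,q)(y_p-y_q)=\vec m_k^\top\vec y$.

Fix a configuration and translate its $k$-th layer by $s+it\sigma$, with $s,\sigma\in[0,1]$. Then $Y$ becomes $Y+N\sigma$. The product $\prod\vartheta(z_p-z_q+s+it\sigma)^{K(p,q)}$ is holomorphic in $s+it\sigma$ and has a Fourier series with frequencies $j\in\ZZ+N/2$. By Parseval's formula, the mean of the density of $\PP$ over $s$ has the form
\[
\sum_{j\in\ZZ+N/2}c_j\,e^{-2\pi t(j+Y+N\sigma)^2/N}.
\]
This function is $1$-periodic in $\sigma$, so $c_{j+N}=c_j$. Unfolding the sum, we find that its integral against $e^{2\pi i(Y+N\sigma)}$ is $(-1)^Ne^{-\pi N/2t}$ times its total integral. Now average over the configuration.
\end{proof}

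For example, the state $(3,3,1)$ has $K=\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$ and $d=4n_1$. For odd $n_1$ it is not projectively flat on any torus.

\begin{theorem}\label{T:bilayer}
Let $g=2$ and $K_{12}>0$, and suppose that $K$ is not primary. For every $\nn$, the metric $h_{\nn}$ is not projectively flat when $t$ is large, nor for any $\tau$ outside a proper real analytic subset.
\end{theorem}

\begin{proof}
Put $l=K_{12}$, and write $K_{22}-l=r\alpha$ and $K_{11}-l=r\beta$ with coprime $\alpha,\beta>0$. Then $\nn$ is proportional to $(\alpha,\beta)$, and
\[
\rho=r(\alpha+\beta),\qquad\delta=r(l(\alpha+\beta)+r\alpha\beta).
\]
So $K$ is primary exactly when $r=1$. The vector $\vec m=(\beta,-\alpha)^\top$ equals $K(1,-1)^\top/r$, hence $\vec m\notin K\ZZ^2$. As $\hat\nu(\vec m)$ is real analytic in $\tau$, it suffices to show that $|\hat\nu(\vec m)|\to1$ for $t\to\infty$.

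Let $\{y\}$ denote the fractional part. For large $t$ we have $\|\vartheta\|^2\le Ce^{-2\pi t(\{y\}-1/2)^2}$, with a matching lower bound away from $y\in\ZZ$. Consider
\[
\mathcal H=\sum_{p<q}K(p,q)\bigl(\{y_p-y_q\}-\tfrac12\bigr)^2 .
\]
This function has concave corners where two $y_p$ coincide, so at a minimum the $y_p\in\RR/\ZZ$ are distinct. By Laplace's method, the law of $(y_p)$ concentrates at the minima. We show that the minimum is unique up to relabelling within layers and a common translation. These operations preserve $e^{2\pi i\vec m^\top\vec y}$, so this will finish the proof.

Fix a minimum, and put $\sigma_k(y)=\frac12K_{kk}+\sum_q\vec e_k^{\,\top}K\se_q\,(\frac12-\{y-y_q\})$. This function has slope $-d$ between the particles. Stationarity says that $\sigma_k$ vanishes just before each particle of layer $k$. The step function $\zeta=(\sigma_1-\sigma_2)/r$ jumps by $\beta$ at the first layer and by $-\alpha$ at the second.

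Suppose that $p$ in the first layer is followed, at distance $\gamma$, by $q$ in the second. Move $y_p$ by $\epsilon$ and $y_q$ by $-\epsilon$. Each term of $\mathcal H$ is a minimum of quadratic functions, and we pass to the next quadratic function in the term $(p,q)$ only. This bounds the change of $\mathcal H$ above by
\[
(2d-K_{11}-K_{22}+2l)\epsilon^2+2l(\gamma-2\epsilon).
\]
Taking $\epsilon=l/d$ gives $d\gamma>l$. Just before $p$ we have $\sigma_1=0$ and $\sigma_2=d\gamma-l$, so $\zeta<0$ there.

It follows that $\zeta<0$ before every particle of the first layer. Symmetrically, $\zeta>0$ before every particle of the second. The successive values of $\zeta$ therefore form an orbit of the rotation by $\beta$ of the circle $[-\alpha,\beta)$. All orbits give the same cyclic word in the two layers. For a fixed word, $\mathcal H$ is a strictly convex function of the gaps, which proves uniqueness.
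\end{proof}

\section{The electric field of the Coulomb gas}\label{S:field}

From now on $\tau$ is fixed and $n$ is large.

\subsection{A local description}
We identify $\CC$ with $\RR^2$. A \emph{field} is a map $E\to\CC^g$, that is, a $g$-tuple of vector fields. Put
\[
(h,h')=\operatorname{Re}(\bar h^\top Kh'),\qquad\langle\alpha,\beta\rangle=4\pi\int_E(\alpha,\beta),
\]
where the integral is taken with respect to area. Let $\sH_0$ be the space of square integrable divergence-free fields, and $P$ the orthogonal projection onto it. The kernel of $P$ consists of the gradients.

Let $G$ be $\log\|\vartheta\|$ minus its mean, so that $\Delta G=2\pi(\delta_0-1/t)$. The density of $\PP$ is $e^W/Z$, where $W=\sum_{p\ne q}K(p,q)G(z_p-z_q)$. Put
\[
F_z=\frac1{2\pi}\sum_p\nabla G(\cdot-z_p)\,\se_p,\qquad\varrho=\dv F_z=\sum_p\delta_{z_p}\se_p-\nn/t .
\]
For a field $Q$ with $Q-F_z$ bounded, the renormalized energy in a region $D$ is
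\[
\kE_D(Q)=\lim_{r\to0}\Bigl(\tfrac12\|1_{D_r}Q\|^2+\sum_{z_p\in D}K(p,p)\log r\Bigr).
\]
Here $D_r$ is $D$ with the discs of radius $r$ about the particles removed. Write $\kE=\kE_E$. Green's formula gives $\kE(F_z)=-W+\mathrm{const}$.

Let $\eta$ be the white noise on $\sH_0$, independent of $z$. Thus $\eta(\alpha)=\eta(P\alpha)$ is a centered Gaussian variable of variance $\|P\alpha\|^2$. The \emph{electric field} is $F=F_z+\eta$. We test it on bounded fields, writing $F(\alpha)=\langle F_z,\alpha\rangle+\eta(\alpha)$. We regard $\varrho$ as part of $F$, so that a shift $F+\beta$ also replaces $\varrho$ by $\varrho+\dv\beta$.

Let $a$ be bounded and divergence-free. Then $F(a)=\eta(a)$ is Gaussian, and $\kE(F_z+a)=\kE(F_z)+\frac12\|a\|^2$. For $\Psi\ge0$, the Cameron--Martin formula gives
\begin{align}
\EE\,\Psi(F)&=\EE\bigl[e^{-F(a)-\|a\|^2/2}\,\Psi(F+a)\bigr],\label{E:CM}\\
e^{-\kE(F_z)}\,\EE_\eta\Psi(F_z+\eta)&=\EE_\eta\bigl[e^{-\kE(F_z+a)-\eta(a)}\,\Psi(F_z+a+\eta)\bigr].\label{E:gauge}
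\end{align}
In the second formula $z$ is fixed, and $a$ may depend on it.

A \emph{cell} of level $j\ge2$ is one of the $4^j$ parallelograms $B$ of the dyadic subdivision of $E$. We write $\ell_B=2^{-j}$ for its side, $x_B$ for its center, and $\lambda B$ for its concentric dilate. For a region $D$, let $\kA_D$ be the $\sigma$-algebra generated by $\varrho|_D$ and all $F(1_D\alpha)$. The \emph{flux} of $F$ through $\partial D$ is
\[
f_D(\varphi)=F(1_D\nabla\varphi)+4\pi\int_D(\varphi,d\varrho),\qquad\varphi\in C^\infty(E,\RR^g).
\]
It is additive in $D$, and $f_E=0$. A shift supported in the interior of $D$ does not change it. Let $\kF_B$ be the $\sigma$-algebra generated by $f_B=-f_{E\setminus B}$.

Fix a smooth radial probability density $\phi_r$ supported in the disc of radius $r$, obtained by scaling. Let $\mathsf r_{x,r}$ be the radial vector field with divergence $\delta_x-\phi_r(\cdot-x)$. It is the gradient of a function supported in the disc of radius $r$ about $x$.

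\begin{lemma}\label{L:Markov}
For every cell $B$, the $\sigma$-algebras $\kA_B$ and $\kA_{E\setminus B}$ are conditionally independent given $\kF_B$.
\end{lemma}

\begin{proof}
Write $\sH_0=\sH_{\rm in}\oplus\sH_{\rm out}\oplus\sH_\partial$, where the first two summands consist of the fields supported in $B$ and in $E\setminus B$. A field $\alpha\in\sH_0$ is orthogonal to all $1_B\nabla\varphi$ exactly when $1_B\alpha\in\sH_0$. Hence the fields $P(1_B\nabla\varphi)$ are dense in $\sH_\partial$.

Fix a compactly supported smooth probability density $\sigma$ in each component of $E\setminus\partial B$. For $x\notin\partial B$, choose measurably a vector field $\mathsf g_x=\mathsf r_{x,r(x)}+\mathsf g'_x$ with divergence $\delta_x-\sigma$, where both summands have compact support in the component of $x$ and $\mathsf g_x'$ is smooth. Let $\vec N$ be the vector of particle numbers in $B$. There is a smooth gradient $Q_{\vec N}$, depending only on $\vec N$, such that
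\[
Q_z=Q_{\vec N}+\sum_p\mathsf g_{z_p}\se_p
\]
has divergence $\varrho$. Then $a_z:=Q_z-F_z=P\sum_p\mathsf g'_{z_p}\se_p$.

By \eqref{E:gauge} we may write $F=Q_z+\eta$, where the pair $(z,\eta)$ now has density proportional to $e^{-\kE(Q_z)-\eta(a_z)}$ with respect to the product of the Haar and Gaussian measures. In these variables, $f_B(\varphi)$ is $\eta(1_B\nabla\varphi)$ plus a function of $\vec N$. Constant $\varphi$ determine $\vec N$. So $\kF_B$ is generated by $\vec N$ and $\eta|_{\sH_\partial}$.

Condition on these, and on which particles lie in $B$. The density splits into two factors. One depends on the particles in $B$ and on $\eta|_{\sH_{\rm in}}$, and these variables determine $\kA_B$. The other depends on the remaining particles and on $\eta|_{\sH_{\rm out}}$, and these determine $\kA_{E\setminus B}$.
\end{proof}

Consequently, for a family of disjoint cells, the $\kA_B$ are conditionally independent given all their fluxes and all the data outside them. The conditional law of $\kA_B$ is its law given $\kF_B$.

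We also record the conditional density of the particles. Let $a_z^\partial$ be the component of $a_z$ in $\sH_\partial$. Integrating out the other two components of $\eta$, we see that this density is proportional to $e^{-\mathcal V}$, where
\begin{equation}\label{E:conditional}
\mathcal V(z)=-W(z)+\tfrac12\|a_z^\partial\|^2+\eta(a_z^\partial).
\end{equation}

\subsection{An energy estimate}

\begin{lemma}\label{L:energy}
Let $\epsilon=n^{-1/2}$. For every $x\in E$ we have $\EE|F_z*\phi_\epsilon(x)|^2\le Cn$. If $\chi$ is a fixed test function rescaled to size $\ell\ge\epsilon$, then $\EE\bigl|\int\chi\,d\varrho\bigr|\le C_\chi\ell\sqrt n$.
\end{lemma}

\begin{proof}
Put $G_\epsilon=G*\phi_\epsilon*\phi_\epsilon$ and $\kappa_0=\sum_pK(p,p)$. Since $\Delta G\ge-2\pi/t$, we have $G\le G_\epsilon+C\epsilon^2$. Also $G_\epsilon(0)=\log\epsilon+O(1)$. The entries of $K$ are non-negative, so
\[
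W\le-\tfrac12\|F_z*\phi_\epsilon\|^2-\kappa_0\log\epsilon+Cn .
\]
Next, divide $E$ for each layer $k$ into $n_k$ pieces of equal area and diameter $O(\epsilon)$, and place one particle uniformly in each piece. Since $\int G=0$, the mean of $W$ is minus the sum of the missing diagonal terms, which is at least $-\kappa_0\log\epsilon-Cn$. Summing over the labellings and using Jensen's inequality gives $\log Z\ge-\kappa_0\log\epsilon-Cn$.

Relative entropy is non-negative, so $\EE W\ge\log Z$. The first claim now follows from the translation invariance of $\PP$. For the second, write
\[
\int\chi\,d\varrho=-\int\nabla\chi\cdot(F_z*\phi_\epsilon)+\int(\chi-\chi*\phi_\epsilon)\,d\varrho .
\]
Both terms have $L^1$-norm $O(\ell\sqrt n)$.
\end{proof}

\section{The stiffness matrix}\label{S:stiffness}

\subsection{Definition and basic properties}
Let $\alpha$ be a field that is smooth and divergence-free on the closure of a cell $B$. Put
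\begin{gather*}
S_B(\alpha)=\EE[F(1_B\alpha)\,|\,\kF_B],\qquad R_B(\alpha)=F(1_B\alpha)-S_B(\alpha),\\
\Lambda_B(\alpha)=\log\EE[e^{-R_B(\alpha)}\,|\,\kF_B]-\tfrac12\|1_B\alpha\|^2 .
\end{gather*}
The \emph{stiffness} of $B$ is the random symmetric real bilinear form on $\CC^g$ given by
\[
\kappa_B(h,h')=(h,h')-\frac{\EE[R_B(h)R_B(h')\,|\,\kF_B]}{4\pi|B|},
\]
where $|B|$ is the area. Its law depends only on the level of $B$. We fix Borel versions of $S_B(\alpha)$ and $\kappa_B$ as functions of $f_B$, so that they can be evaluated on shifted fields.

\begin{lemma}\label{L:expansion}
Let $\alpha,\beta$ be smooth and divergence-free on the closure of $B$.
\begin{enumerate}
\item We have $\EE e^{R_B(\alpha)}\le\exp(C\ell_B^2\sup_B|\alpha|^2)$. In particular, all moments of $\kappa_B$ are bounded uniformly in $n$ and $B$.
\item Suppose that $\alpha,\beta$ are bounded by $\theta/\ell_B$ and their derivatives by $\theta^2/\ell_B^2$, where $\theta\le1$. Then, with errors of $L^2$-norm at most $C\theta^3$,
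\[
\Lambda_B(\alpha)\approx-2\pi\int_B\kappa_B(\alpha,\alpha),\qquad S_B(\alpha)(F+\beta)-S_B(\alpha)(F)\approx4\pi\int_B\kappa_B(\alpha,\beta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend the Lipschitz stream function of $\alpha$ and cut it off in $2B$. This gives a bounded $\tilde\alpha\in\sH_0$ that equals $\alpha$ on $B$, with $\|\tilde\alpha\|\le C\ell_B\sup_B|\alpha|$. By Lemma \ref{L:Markov},
\[
R_B(\alpha)=F(\tilde\alpha)-\EE[F(\tilde\alpha)\,|\,\kA_{E\setminus B}].
\]
Since $F(\tilde\alpha)$ is Gaussian, the Cauchy--Schwarz and Jensen inequalities give $\EE e^{R_B(\alpha)}\le e^{2\|\tilde\alpha\|^2}$.

(2) The variable $R_B(\alpha)$ has mean zero given $\kA_{E\setminus B}$. Apply \eqref{E:CM}, with $a=\tilde\beta$, to its product with a bounded $\kA_{E\setminus B}$-measurable function. Since $F(\tilde\beta)-R_B(\beta)$ is $\kA_{E\setminus B}$-measurable, we obtain
\[
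S_B(\alpha)(F+\beta)-S_B(\alpha)(F)=\langle1_B\alpha,\beta\rangle+\frac{\EE[R_B(\alpha)e^{-R_B(\beta)}\,|\,\kF_B]}{\EE[e^{-R_B(\beta)}\,|\,\kF_B]}.
\]
The denominator is at least $1$, and so is the argument of the logarithm in $\Lambda_B$. By (1), $R_B(\alpha)$ is sub-Gaussian of size $\theta$ and $R_B(\alpha-\alpha(x_B))$ is sub-Gaussian of size $\theta^2$. The same holds for $\beta$. Both formulas follow by Taylor expansion.
\end{proof}

Let $k_j=\EE\kappa_B$ for a cell of level $j$.

\begin{lemma}\label{L:monotone}
\begin{enumerate}
\item We have $0\le k_j\le k_{j+1}\le(\cdot,\cdot)$.
\item Every non-trivial character $\chi$ of $A$ satisfies $\bigl|\int\chi\,d\nu\bigr|\le C_\chi|k_2|^{1/2}$.
\item Fix $s'\ge1$. For a cell $T$ of level $j$, let $B$ run over its subcells of level $j+s'$, and put
\[
\varepsilon_j=\sum_B\EE|\kappa_B-\kappa_T|+\ell_T^{-1}\max_{|h|\le1}\EE\Bigl|\sum_BS_B(h)-S_T(h)\Bigr|.
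\]
Then $\sum_{j\le J}\varepsilon_j=o(J)$ as $J\to\infty$, uniformly in $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_j(h)$ be the conditional expectation of $F(h)$ given the fluxes of all cells of level $j$. By conditional independence,
\[
\EE X_j(h)^2=\|h\|^2-\sum_B\EE R_B(h)^2=4\pi t\,k_j(h,h).
\]
These $\sigma$-algebras increase with $j$, which proves (1).

(2) There is a real linear map $\varphi:\CC\to\RR^g$ with $\chi(\vec w)=\exp(4\pi i\sum_p(\varphi(z_p),\se_p))$. Its gradient is a constant field $h\ne0$. Use $\varphi$ as a test function on each cell of level $2$. We see that $\chi(\vec w)e^{iF(h)}$ is a constant times $\exp(i\sum_Bf_B(\varphi))$. The variable $F(h)$ is Gaussian and independent of $z$. Therefore
\[
i\|h\|^2e^{-\|h\|^2/2}\int\chi\,d\nu=\EE\bigl[\chi e^{iF(h)}F(h)\bigr]=\EE\bigl[\chi e^{iF(h)}X_2(h)\bigr],
\]
and the claim follows.

(3) By the triangle inequality and polarization, we may take $s'=1$ and fix $h$. Put $\Delta=\sum_BS_B(h)-S_T(h)$ and $c_B=(h,h)-\kappa_B(h,h)\ge0$. From $R_T(h)=\sum_BR_B(h)+\Delta$ we get
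\[
c_T=\tfrac14\sum_B\EE[c_B\,|\,\kF_T]+\frac{\EE[\Delta^2\,|\,\kF_T]}{4\pi|T|}.
\]
Thus $\EE\Delta^2/4\pi|T|=(k_{j+1}-k_j)(h,h)$, which has a bounded sum over $j$. By Jensen's inequality, $e^{-c_T}\le\frac14\sum_B\EE[e^{-c_B}|\kF_T]$. Hence
\[
\tfrac14\sum_B\EE(e^{-c_B}-e^{-c_T})^2\le\tfrac14\sum_B\EE e^{-2c_B}-\EE e^{-2c_T},
\]
and the right side telescopes. Finally, Lemma \ref{L:expansion}(1) gives $\EE|c_B-c_T|\le e^R\,\EE|e^{-c_B}-e^{-c_T}|+C/R$ for every $R>0$. So $\sum_{j\le J}\varepsilon_j\le Ce^R\sqrt J+CJ/R$.
\end{proof}

Put $J=\lfloor\log_4n\rfloor$ and choose the level of $B$ uniformly in $\{2,\dots,J\}$. The resulting laws of $\kappa_B$ are tight, with bounded moments. A \emph{limit stiffness} is a random form $\kappa$ whose law is a limit of these laws along a sequence $n\to\infty$. For $v\in\RR^g$, let $\kappa^v$ be the symmetric $2\times2$ matrix of the form $\omega\mapsto\kappa(\omega v,\omega v)$ on $\CC=\RR^2$. We define $\kappa_B^v$ in the same way.

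\subsection{The upper bound}

\begin{proposition}\label{P:upper}
Every limit stiffness satisfies $\frac12\tr\kappa^v\le K_*[v]$ almost surely, for all $v\in\RR^g$.
\end{proposition}

\begin{proof}
Let $B$ be a cell of side $\ell$, with $n\ell^2\to\infty$. It suffices to prove the bound for $\kappa_B$ and a fixed $v$, up to an error tending to zero in probability. We use the Cram\'er--Rao inequality for the density \eqref{E:conditional}.

Let $0\le\chi\le1$ be a fixed test function, rescaled so that its support lies in the interior of $B$. Let $h\in\RR^g$, and put $\lambda_p=th_k\chi(z_p)/n_k$ for $p$ in layer $k$. Write $z_p^1,z_p^2$ for the real and imaginary parts of $z_p$. For $r=1,2$ put
\[
D_r=\sum_p\lambda_p\frac{\partial}{\partial z_p^r},\qquad\mathsf s_r=D_r\mathcal V-\dv D_r,\qquad Y_r=4\pi\sum_{z_p\in B}(v,\se_p)z_p^r .
\]
Using linear test functions in $f_B$, we see that $-Y_1$ and $-Y_2$ differ from $R_B(v)$ and $R_B(iv)$ by $\kF_B$-measurable terms.

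We compute the sum of the Hessians of $\mathcal V$ in the directions $D_1$ and $D_2$. As $\Delta G=-2\pi/t$ away from $0$, formula \eqref{E:laplacian} shows that $-W$ contributes
\begin{equation}\label{E:Levi}
\frac{4\pi}t\Bigl(d\sum_p\lambda_p^2-K\Bigl[\sum_p\lambda_p\se_p\Bigr]\Bigr).
\end{equation}

Inside $B$, an element $\alpha$ of $\sH_\partial$ is free of both divergence and curl. So $\alpha=\nabla\varphi$ there, with $\varphi$ harmonic. By the mean value property, a particle $z_p\in B$ contributes $-4\pi(\varphi(z_p),\se_p)$ plus a constant to $\langle\alpha,a_z^\partial\rangle$. Thus $a_z^\partial$, and with it $\eta(a^\partial_z)$, is a sum of harmonic functions of the single particles. In particular $\eta(a_z^\partial)$ contributes nothing.

Put $V=\sum_p\lambda_p\phi_{c\ell}(\cdot-z_p)\se_p$, with $c$ so small that $V$ is supported in $B$. Again by the mean value property, $D_1a_z^\partial$ and $D_2a_z^\partial$ are the projections of $-V$ and $-iV$ to $\sH_\partial$. Multiplication by $i$ exchanges gradients with divergence-free fields of mean zero. Hence $\frac12\|a_z^\partial\|^2$ contributes at most
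\[
\|PV\|^2+\|P(iV)\|^2=\|V\|^2+\frac{4\pi}tK\Bigl[\sum_p\lambda_p\se_p\Bigr].
\]
The last term cancels the last term of \eqref{E:Levi}.

Now integrate by parts, keeping fixed the particles outside a compact neighbourhood of the support of $\chi$. Collisions give no boundary terms, since $e^{-\mathcal V}$ and $e^{-\mathcal V}\mathsf s_r$ are smooth. All expectations in the next two formulas are conditional on $\kF_B$. We get $\EE\mathsf s_r=0$, $\EE Y_r\mathsf s_r=\EE D_rY_r$ and
\[
\EE\mathsf s_r^2=\EE\Bigl[\operatorname{Hess}\mathcal V(D_r,D_r)+\sum_p(\partial\lambda_p/\partial z_p^r)^2\Bigr].
\]
Since $\operatorname{Var}Y_r\ge2\EE Y_r\mathsf s_r-\EE\mathsf s_r^2$, it follows that
\[
4\pi|B|\bigl(2K[v]-\tr\kappa_B^v\bigr)\ge\EE\Bigl[16\pi\sum_p(v,\se_p)\lambda_p-\frac{4\pi d}t\sum_p\lambda_p^2-\|V\|^2-\sum_p|\nabla\lambda_p|^2\Bigr].
\]

Divide by $4\pi|B|$. By Lemma \ref{L:energy}, the rescaled empirical measure of each layer converges in probability to the uniform measure. So the expression in brackets converges in probability to a constant which is at least
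\[
4\bar\chi\,(v,h)-U^{-1}[h]-K[h],
\]
where $\bar\chi$ is the mean of $\chi$ over $B$. The expression is bounded on the event that $B$ contains at most $Cn\ell^2$ particles. This event is $\kF_B$-measurable, and its probability tends to $1$ for large $C$. So the conditional expectation has the same limit. Let $\bar\chi\to1$ and take $h=2(K+U^{-1})^{-1}Kv$.
\end{proof}

\section{Transport of charges}\label{S:transport}

This section is devoted to the following form of the Nelson--Kosterlitz bound.

\begin{theorem}\label{T:NK}
Let $\kappa$ be a limit stiffness and $v\in\ZZ^g$. Then $\kappa^v\ge0$ almost surely, and
\[
\EE\rk\kappa^v\le\EE\sqrt{\det\kappa^v}.
\]
\end{theorem}

The idea is to move a charge $v$ between two microscopic cells that are far apart. The right side is the free energy of this move per logarithmic scale. Wherever the stiffness is non-zero, the fluxes reveal the position of the charge, and this gives the entropy on the left side.

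Let $v\ne0$. Fix a finite set $\kM$ of positive symmetric $2\times2$ matrices of determinant one. Constants may now depend on $v$ and $\kM$. We use parameters $\varepsilon\in(0,1)$, $b=2^s$, $\theta=2^{-s'}$ and $M\geq1$, chosen in this order, with $b$ large in terms of $\varepsilon$ and $\theta$ small in terms of $b$. Constants that depend on $b$ are written $C_b$. The numbers $\varepsilon_j$ are those of Lemma \ref{L:monotone}(3).

\subsection{Flux tubes}
A \emph{child} of a cell $T$ is a subcell of $\frac12T$ of side $\ell_T/b$. There are $b^2/4$ children. A \emph{fine cell} of $T$ is a subcell of side $\theta\ell_T$. Put $\sigma_T=\phi_{c_0\ell_T}(\cdot-x_T)$, where $c_0$ is a small constant.

Let $T'$ be a child of $T$ and $\sm\in\kM$. Write $\ell=\ell_T$, $\ell'=\ell_{T'}$ and $x'=x_{T'}$. There is a smooth vector field $\beta_{T,T',\sm}$, with compact support in the interior of $T$ and divergence $\sigma_{T'}-\sigma_T$, such that:
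\begin{itemize}
\item[(a)] $|\nabla^r\beta_{T,T',\sm}(x)|\le C(\ell'+|x-x'|)^{-1-r}$ for $r=0,1$;
\item[(b)] on $T\setminus2T'$ it equals $\dfrac1{2\pi}\dfrac{x-x'}{\sm^{-1}[x-x']}+O(1/\ell)$;
\item[(c)] its restriction to $T'$ does not depend on $\sm$.
\end{itemize}
To construct it, start with $\mathsf r_{x',c_0\ell}-\mathsf r_{x',c_0\ell'}$. Add a field of size $1/\ell$ that carries the larger bump from $x'$ to $x_T$. This settles the case $\sm=I$. The main terms in (b) all have flux $1$ around $x'$. So the main terms for $\sm$ and $I$ differ by $i\nabla\psi$, where $\psi$ is a smooth function of $\arg(x-x')$. Add $i\nabla(\chi\psi)$, where the cutoff $\chi$ equals $1$ on $\frac34T\setminus2T'$ and vanishes on $T'$ and near $\partial T$.

Let $L$ be the largest integer with $n4^{-2-Ls}\ge M$. Fix two cells $T_0^+\neq T_0^-$ of level $2$. A \emph{label} is a pair of chains $T_0^\pm\supset T_1^\pm\supset\dots\supset T_L^\pm$, in which each cell is a child of the preceding one. A \emph{route} is a choice of $\sm_l^\pm\in\kM$ for $0\le l<L$. Fix a smooth vector field $\beta_*$ with divergence $\sigma_{T_0^+}-\sigma_{T_0^-}$, and put
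\[
\beta=\beta_*+\sum_{l<L}\beta_{T_l^+,T_{l+1}^+,\sm_l^+}-\sum_{l<L}\beta_{T_l^-,T_{l+1}^-,\sm_l^-}.
\]
Then $\dv\beta=\sigma_{T_L^+}-\sigma_{T_L^-}$. Let $O=E\setminus(T_L^+\cup T_L^-)$.

By (c), $\beta$ depends on the route only through $\sm_l^\pm$ on $T_l^\pm\setminus T_{l+1}^\pm$, and not at all on $T_L^\pm$. By (a), on $T=T_l^\pm$ the terms preceding the $l$-th one add up to $O(1/\ell_T)$, with derivatives $O(1/\ell_T^2)$. For a unit vector $\omega_\phi$ at angle $\phi$, we have $\int_0^{2\pi}\omega_\phi\omega_\phi^\top\,\sm^{-1}[\omega_\phi]^{-2}d\phi=\pi\sm$. With (b) this gives
\[
\int_{T\setminus T'}\beta\beta^\top=\frac{\log b}{4\pi}\,\sm+O(1),\qquad T'=T_{l+1}^\pm,\quad\sm=\sm_l^\pm.
\]
Apply Lemma \ref{L:expansion}(2), with $Cb\theta$ in place of $\theta$, to the fine cells $B\subset T\setminus T'$. If $T$ has level $j$, we obtain
\begin{equation}\label{E:cost}
\EE\Bigl|\sum_B\Lambda_B(\beta v)+\tfrac12\tr(\sm\kappa_T^v)\log b\Bigr|\le C+C_b(\theta+\varepsilon_j).
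\end{equation}
The same lemma shows that $\sum_B\Lambda_B(\beta v)$ has $L^2$-norm at most $C_b$.

\subsection{Moving the particles}

\begin{lemma}\label{L:seed}
For each label there is a $\kA_{E\setminus O}$-measurable variable $Y\ge0$, independent of the route, such that every $\kA_O$-measurable $\Psi\ge0$ satisfies
\begin{equation}\label{E:seed}
\EE\bigl[Y\,e^{-F(1_O\beta v)-\|1_O\beta v\|^2/2}\,\Psi(F+\beta v)\bigr]\le\EE\,\Psi(F).
\end{equation}
Given $\varepsilon'>0$, one can choose $M$ and then $c>0$ so that $\PP(Y<c)\le\varepsilon'$ for all labels and all large $n$.
\end{lemma}

\begin{proof}
Let $\ell$ be the side of $T_L^\pm$, so that $M\le n\ell^2\le Mb^2$. Let $D^\pm$ be the disc of radius $c_0\ell$ about the center of $T_L^\pm$. For $x\in D^\pm$, choose a vector field $\mathsf g_x=\mathsf r_{x,c_0\ell}+\mathsf g'_x$ supported in the interior of $T_L^\pm$, with divergence $\delta_x-\sigma_{T_L^\pm}$. We take $\mathsf g'_x$ smooth in all variables and of size $O(1/\ell)$.

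The \emph{source} of layer $k$ is $D^-$ if $v_k>0$, and $D^+$ otherwise. Its \emph{target} is the other disc. Let $I$ be a set consisting of $|v_k|$ particles of each layer $k$, all lying in their sources. Move each of them to a point $z_p'$ of its target, and call the new configuration $z'$. The field
\[
\zeta=\beta v+\sum_{p\in I}(\mathsf g_{z'_p}-\mathsf g_{z_p})\se_p
\]
equals $\beta v$ on $O$. Let $\zeta'$ be the smooth field obtained from $\zeta$ by omitting the radial parts $\mathsf r$. Then $F_z+\zeta=F_{z'}+P\zeta'$. So \eqref{E:gauge}, applied to $z'$, gives
\begin{multline}\label{E:move}
e^{-\kE(F_{z'})}\,\EE_\eta\Psi(F_{z'}+\eta)\\
=e^{-\kE(F_z)}\,\EE_\eta\bigl[e^{-\Gamma}e^{-F(1_O\beta v)-\|1_O\beta v\|^2/2}\,\Psi(F+\beta v)\bigr],
\end{multline}
where
\[
\Gamma=\kE_{E\setminus O}(F_z+\zeta)-\kE_{E\setminus O}(F_z)+\eta(1_{E\setminus O}\zeta').
\]
The radial parts are gradients of functions supported inside $E\setminus O$. Therefore $\Gamma-F(1_{E\setminus O}\zeta')$ depends only on the particles in $E\setminus O$ and on the points $z_p'$. Hence $\Gamma$ is $\kA_{E\setminus O}$-measurable.

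Let $N$ be the number of particles in $E\setminus O$; the move does not change it. Let $\operatorname{av}$ denote the mean over the points $z'_p$, and put
\[
Y=\sum_IN^{-|I|}\operatorname{av}e^{-\Gamma}.
\]
The two discs have equal areas. Integrating \eqref{E:move}, we see that the left side of \eqref{E:seed} equals $\EE[N^{-|I|}N_{\rm tg}\Psi(F)]$, where $N_{\rm tg}$ counts the sets $I$ lying in their targets. As $N_{\rm tg}\le N^{|I|}$, this proves \eqref{E:seed}.

By Lemma \ref{L:energy}, a set $I$ in the sources exists with probability at least $1-C/\sqrt M$. Choose one as a function of $z$. Then $Y\ge N^{-|I|}\exp(-\operatorname{av}\Gamma)$, and it remains to bound $\operatorname{av}\Gamma$ from above.

Put $\phi=\phi_\ell*\phi_{n^{-1/2}}$. On $E\setminus O$, the field $F_z$ is the sum of $F_z*\phi$ and of radial Coulomb fields cut off at scale $\ell$. These come from the $N'$ particles within distance $2\ell$ of $E\setminus O$. The field $F_z+\zeta$ has the same form, with $z'$ in place of $z$ in the radial fields, up to a term $O(1/\ell)$. The self-energies cancel in the difference of the energies, up to $O(1)$. A pair $p\in I$, $q\ne p$ contributes
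\[
2K(p,q)\Bigl(\log^+\frac{\ell}{|z'_p-z'_q|}-\log^+\frac\ell{|z_p-z_q|}\Bigr)+O(1).
\]
The first logarithm has a bounded mean, and the second can be dropped since $K(p,q)\ge0$. Thus
\[
\operatorname{av}\Gamma\le C\Bigl(1+N'+\ell\sup_{E\setminus O}|F_z*\phi|\Bigr)+\eta(1_{E\setminus O}\operatorname{av}\zeta').
\]
Here $N\le N'$ and $\EE N'\le Cn\ell^2$. By Lemma \ref{L:energy}, $\ell\,\EE\sup_{E\setminus O}|F_z*\phi|\le C\ell\sqrt n$. Given $z$, the last term is Gaussian with bounded variance. As $n\ell^2\le Mb^2$, all these variables are tight.
\end{proof}

\subsection{Locating the charge}
Fix a cell $T$ of level $j$ and a matrix $\sm\in\kM$. For a child $T'$ and $\omega\in\{1,i\}$, choose a smooth divergence-free vector field $k_{T',\omega}$ that equals $\omega$ on $T'$ and is supported in $3T'$. We take these to be rescaled copies of fixed fields. Call two children $T',T''$ \emph{distant} if their centers satisfy $|x'-x''|\ge b^\varepsilon\ell'$. For such a pair put $\alpha_\omega=\omega-k_{T',\omega}-k_{T'',\omega}$, which vanishes on $T'\cup T''$. Define $\Delta(F)\in\RR^2$ by
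\[
\Delta_\omega(F)=\sum_{B}S_B(\alpha_\omega v)-S_T(\omega v),
\]
where $B$ runs over the fine cells in $T\setminus(T'\cup T'')$. This expression is symmetric in $T'$ and $T''$. Also put $\zeta=(\beta_{T,T',\sm}-\beta_{T,T'',\sm})v$.

We say that $T'$ is \emph{marked} in $F$ if every child $T''$ distant from it satisfies
\begin{equation}\label{E:marked}
|\Delta(F)|\le b^\varepsilon\ell',\qquad|\Delta(F+\zeta)-\Delta(F)|\ge4\pi|\kappa_T^v(x''-x')|-b^\varepsilon\ell'.
\end{equation}
This condition involves only $f_T$ and the fluxes of the fine cells in $T\setminus T'$. Let $\rk_\varepsilon$ count the eigenvalues of absolute value greater than $\varepsilon$, and put
\[
\Upsilon_{T'}(F)=\tfrac12\bigl(1+1_{\{T'\text{ is marked}\}}\,b^{\rk_\varepsilon\kappa_T^v-3\varepsilon}\bigr).
\]

\begin{lemma}\label{L:detect}
\begin{enumerate}
\item For every value of $F$ and of its deterministic shifts, the mean of $\Upsilon_{T'}(F-\beta_{T,T',\sm}v)$ over the children $T'$ is at most $1$.
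\item A given child fails to be marked with probability at most $o_b(1)+C_b(\theta+\varepsilon_j)$, where $o_b(1)\to0$ as $b\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fields $F-\beta_{T,T',\sm}v$ all have the same flux $f_T$, hence the same $\kappa_T$. Suppose that two distant children are marked in their respective fields. These two fields differ by $\zeta$, so \eqref{E:marked} gives
\[
4\pi|\kappa_T^v(x''-x')|\le3b^\varepsilon\ell'.
\]
Put $r=\rk_\varepsilon\kappa_T^v$. In each of $r$ orthogonal directions, the centers of the marked children lie in an interval of length $C\varepsilon^{-1}b^\varepsilon\ell'$. Their number is therefore at most $C\varepsilon^{-2}b^{2-r+2\varepsilon}\le\frac14b^{2-r+3\varepsilon}$.

(2) Sum over all fine cells of $T$. Then $\Delta_\omega(F)$ is $\sum_BS_B(\omega v)-S_T(\omega v)$ minus a conditional expectation of $F((k_{T',\omega}+k_{T'',\omega})v)$. The first term has $L^1$-norm at most $C\ell\varepsilon_j$. The variable $F((k_{T',\omega}+k_{T'',\omega})v)$ is Gaussian with variance $O(\ell'^2)$, so the second term is sub-Gaussian of size $\ell'$. Hence the first inequality in \eqref{E:marked} fails with probability at most $Ce^{-cb^{2\varepsilon}}+C_b\varepsilon_j$.

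The shift $\zeta$ preserves $f_T$ and is divergence-free outside $T'\cup T''$. By Lemma \ref{L:expansion}(2),
\[
\Delta_\omega(F+\zeta)-\Delta_\omega(F)=4\pi\int_T\kappa_T(\alpha_\omega v,\zeta)
\]
up to an error of $L^1$-norm at most $C_b\ell(\theta+\varepsilon_j)$. Integration by parts gives $\int_T\zeta=(x''-x')v$. By (a), the integral of $|\zeta|$ over $3T'\cup3T''$ is $O(\ell')$. So the right side is the $\omega$-component of $4\pi\kappa_T^v(x''-x')$, up to $O(|\kappa_T|\ell')$. We also have $\PP(|\kappa_T|>cb^\varepsilon)=o_b(1)$. A union bound over the children $T''$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:NK}}
Fix a route. For each label, let $\Pi(F)$ be the product of the weights $\Upsilon_{T_{l+1}^\pm}(F)$ over both chains and all $l<L$. Here we use the matrices $\sm_l^\pm$, and the charge $\pm v$ on the chain $\pm$. Put $\Psi(F)=\Pi(F-\beta v)$. This function is $\kA_O$-measurable, because $f_T=-f_{E\setminus T}$.

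The $l$-th factor of $\Psi$ depends on the label only through $T_0^\pm,\dots,T_{l+1}^\pm$. Average over the children, starting from the last step. By Lemma \ref{L:detect}(1), the mean of $\Psi$ over all labels is at most $1$. Lemma \ref{L:seed} now gives
\[
\operatorname{av}_{\rm labels}\EE\bigl[Y\,\Pi(F)\,e^{-F(1_O\beta v)-\|1_O\beta v\|^2/2}\bigr]\le1 .
\]

Tile $O$ by the fine cells of $T_l^\pm$ lying outside $T_{l+1}^\pm$, together with the other $14$ cells of level $2$. Condition on the fluxes of these cells and on $\kA_{E\setminus O}$. By Lemma \ref{L:Markov}, the exponential is replaced by $\exp\sum_B(\Lambda_B(\beta v)-S_B(\beta v))$. The $14$ large cells satisfy $\Lambda_B\ge-C$. Put
\[
\Xi_l^\pm(\sm_l^\pm)=\log\Upsilon_{T_{l+1}^\pm}+\sum_{B\subset T_l^\pm\setminus T_{l+1}^\pm}\Lambda_B(\beta v).
\]
This variable depends on the route only through $\sm_l^\pm$. We have shown that
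\begin{equation}\label{E:oneway}
\operatorname{av}_{\rm labels}\EE\Bigl[Y\exp\Bigl(\sum_{l,\pm}\Xi_l^\pm(\sm_l^\pm)-\sum_BS_B(\beta v)\Bigr)\Bigr]\le C .
\end{equation}

The same inequality holds for $-v$, with a variable $Y'$ in place of $Y$ and with the opposite sum $\sum_BS_B$. Combine the two by the Cauchy--Schwarz inequality, so that these sums cancel. Then sum over all routes. Let $\overline\Xi{}_l^\pm$ be the mean of $\Xi_l^\pm$ over the two charges $v$ and $-v$. We find a label for which
\[
\EE\bigl[\sqrt{YY'}\,e^{\Sigma}\bigr]\le C|\kM|^{2L},\qquad\text{where }\Sigma=\sum_{l,\pm}\max_{\sm\in\kM}\overline\Xi{}_l^\pm(\sm).
\]

Given $\varepsilon'>0$, choose $M$ as in Lemma \ref{L:seed}. Let $n\to\infty$ along the sequence that defines $\kappa$; then $L\to\infty$. By Markov's inequality,
\[
\PP\bigl(\Sigma>2L(\log|\kM|+1)\bigr)\le2\varepsilon'+o(1).
\]
The $L^2$-norm of $\Sigma$ is at most $C_bL$. Therefore
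\begin{equation}\label{E:above}
\limsup\frac{\EE\Sigma}{2L}\le C+C_b\sqrt{\varepsilon'}.
\end{equation}

On the other hand,
\[
\log\Upsilon_{T'}\ge\bigl(\rk_\varepsilon\kappa_T^v-3\varepsilon-2\cdot1_{\{T'\text{ is not marked}\}}\bigr)\log b-\log2 .
\]
We have $Ls=J-O(1)$. By Lemma \ref{L:monotone}(3), the mean of $\varepsilon_j$ over the levels $j=2+ls$ tends to zero, and the laws of $\kappa_{T_l^\pm}$, averaged over $l$, converge to the law of $\kappa$. The function $\rk_\varepsilon$ is lower semicontinuous. Hence \eqref{E:cost} and Lemma \ref{L:detect}(2) give
\[
\liminf\frac{\EE\Sigma}{2L}\ge\Bigl(\EE\rk_\varepsilon\kappa^v-\EE\min_{\sm\in\kM}\tfrac12\tr(\sm\kappa^v)-3\varepsilon-o_b(1)\Bigr)\log b-C-C_b\theta .
\]
Compare this with \eqref{E:above}. Let $\varepsilon'\to0$ and $\theta\to0$, divide by $\log b$, and let $b\to\infty$ and then $\varepsilon\to0$. The result is
\[
\EE\rk\kappa^v\le\EE\min_{\sm\in\kM}\tfrac12\tr(\sm\kappa^v).
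\]

Finally, let $\kM$ increase to a dense set of positive matrices of determinant one. The minimum decreases to $\sqrt{\det\kappa^v}$ if $\kappa^v\ge0$, and to $-\infty$ otherwise. Monotone convergence gives both assertions.\qed

\section{The magnetic bundle in the limit of many particles}\label{S:limit}

\begin{theorem}\label{T:main}
Let $K$ be a screening Wen matrix, and let $\tau$ be arbitrary. As $n\to\infty$, the following statements hold.
\begin{enumerate}
\item The measure $\nu$ converges weakly to the Haar measure of $A$.
\item There are constants $c_{\nn}>0$ such that $c_{\nn}h_{\nn}\to h_c$ in $C^\infty(A)$. In particular, the $\Phi_{\vec c}$ become orthogonal, and the ratios of their norms tend to $1$.
\item The curvature satisfies \eqref{E:limit} in $C^\infty(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa$ be a limit stiffness, and consider the quadratic form $\bar\kappa[v]=\frac12\tr\kappa^v$ on $\RR^g$. By Theorem \ref{T:NK} and Proposition \ref{P:upper}, we have $0\le\bar\kappa\le K_*$ almost surely.

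Take $v_1,\dots,v_g$ as in Definition \ref{D:screening}, and suppose that $\bar\kappa$ vanishes almost surely on $v_1,\dots,v_{k-1}$. These vectors then lie in its radical. So for $v=v_k$ and a suitable $s$,
\[
\sqrt{\det\kappa^v}\le\bar\kappa[v]=\bar\kappa[v-s]\le K_*[v-s]<2 .
\]
Hence $\sqrt{\det\kappa^v}<\rk\kappa^v$ whenever $\kappa^v\ne0$. Theorem \ref{T:NK} forces $\kappa^v=0$ almost surely. By induction, $\bar\kappa=0$.

Lemma \ref{L:monotone}(1) gives $0\le k_2\le\frac1{J-1}\sum_{j=2}^Jk_j$. Along the sequence defining $\kappa$, the right side converges to the non-negative form $\EE\kappa$. This form vanishes on $\RR^g$ and on $i\RR^g$, so it is zero. Every sequence $n\to\infty$ has a subsequence that defines a limit stiffness, hence $k_2\to0$. Lemma \ref{L:monotone}(2) now proves (1).

The integrand in \eqref{E:Gram} is smooth in $(\vec\xi,\vec w)$. So (1) implies that $C_\nu$ converges to the Gram matrix of $h_c$, with all derivatives, locally uniformly in $\vec\xi$. The limit is positive definite. This gives (2) and (3).
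\end{proof}

\begin{corollary}\label{C:examples}
The conclusions of Theorem \ref{T:main} hold in each of the following cases.
\begin{enumerate}
\item All layers, with at most one exception, have $u_k\ge1/11$.
\item $K=\left(\begin{smallmatrix}m&l\\l&m\end{smallmatrix}\right)$ with $l(m-l)<4m$. This includes all cases with $m\le15$, with $l\le4$, or with $m-l\le4$.
\item $K=aI+p\,\vec e\vec e^{\,\top}$ with $a\in\{1,2\}$ and arbitrary $p\geq0$ and $g$.
\item $g=2$ and $r^2<2\rho$, where $r=\gcd(K_{11}-K_{12},K_{22}-K_{12})$. Among the bilayer Wen matrices with entries at most $X$, the proportion satisfying this condition tends to $1$ as $X\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
From $(K+U^{-1})\vec u=2\vec e$ we get $K_*\vec u=0$. So we may always take $v_1=\nn$. Since $K_*\le K$, we also have $K_*[v]\le K[v-s]$ for every $s\in\RR\vec u$.

(1) Put $N=U^{1/2}KU^{1/2}$. Then $U^{1/2}K_*U^{1/2}=N(1-N)(1+N)^{-1}$. For $\lambda>0$ we have $\lambda(1-\lambda)/(1+\lambda)\le3-2\sqrt2<2/11$. Hence $K_*[\vec e_k]<2/(11u_k)$. Complete $v_1$ by $g-1$ standard basis vectors.

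(2) Here $U^{-1}=(m+l)I$, and \eqref{E:Kstar} gives $K_*[\vec e_1]=l(m-l)/2m$.

(3) We have $K_*[\vec e_k]\le K[\vec e_k-\vec e/g]=a(1-1/g)<2$.

(4) Complete the primitive vector $\vec n_0=\delta\vec u/r$ to a basis $\vec n_0,v$ of $\ZZ^2$. Then $K_*[v]\le\delta/K[\vec n_0]=r^2/\rho$. For fixed $R$, the matrices with $r>R$ have proportion $O(1/R)$, and those with $2\rho\le R^2$ have proportion tending to zero.
\end{proof}

\begin{remark}\label{R:open}
We do not know whether Definition \ref{D:screening} is necessary for \eqref{E:limit}. We expect that some condition is needed. If $K$ is a large multiple of a fixed matrix with coupled layers, the Coulomb gas is at low temperature. Its layers may then lock into a common crystal, which would pin their relative centers of mass. This is only a heuristic: we cannot prove that \eqref{E:limit} fails for any Wen matrix.
\end{remark}

\begin{thebibliography}{99}

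\bibitem{AD} M.~Abad Aldonza and F.~Dupont, \emph{Chern classes of the multilayer fractional quantum Hall bundle on Riemann surfaces}, arXiv:2509.17515.

\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat, \emph{Quantitative stochastic homogenization and large-scale regularity}, Springer, 2019.

\bibitem{BGN} P.~Bonderson, V.~Gurarie and C.~Nayak, \emph{Plasma analogy and non-Abelian statistics for Ising-type quantum Hall states}, arXiv:1008.5194.

\bibitem{BK} I.~Burban and S.~Klevtsov, \emph{Algebraic geometry of the multilayer model of the fractional quantum Hall effect on a torus}, arXiv:2309.04866.

\bibitem{BK2} I.~Burban and S.~Klevtsov, \emph{Norms of wave functions for FQHE models on a torus}, arXiv:2404.01108.

\bibitem{Eum} K.~Eum, \emph{Moore--Read construction and explicit monodromies of Laughlin states on Riemann surfaces}, arXiv:2608.19619.

\bibitem{Herland} E.~V.~Herland et al., \emph{Screening properties and phase transitions in unconventional plasmas for Ising-type quantum Hall states}, arXiv:1111.0135.

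\bibitem{KVW} E.~Keski-Vakkuri and X.-G.~Wen, \emph{The ground state structure and modular transformations of fractional quantum Hall states on a torus}, arXiv:hep-th/9303155.

\bibitem{KZ} S.~Klevtsov and D.~Zvonkine, \emph{The Chern character of the Laughlin vector bundle in the fractional quantum Hall effect}, arXiv:2506.20363.

\bibitem{KT} J.~M.~Kosterlitz and D.~J.~Thouless, \emph{Ordering, metastability and phase transitions in two-dimensional systems}, J. Phys. C \textbf{6} (1973), 1181--1203.

\bibitem{Lammers} P.~Lammers, \emph{A dichotomy theory for height functions}, arXiv:2211.14365.

\bibitem{LT} M.~L\"ubke and A.~Teleman, \emph{The Kobayashi--Hitchin correspondence}, World Scientific, 1995.

\bibitem{MR} A.~C.~Maggs and V.~Rossetto, \emph{Local simulation algorithms for Coulomb interactions}, Phys. Rev. Lett. \textbf{88} (2002), 196402.

\bibitem{NK} D.~R.~Nelson and J.~M.~Kosterlitz, \emph{Universal jump in the superfluid density of two-dimensional superfluids}, Phys. Rev. Lett. \textbf{39} (1977), 1201--1205.

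\bibitem{NTW} Q.~Niu, D.~J.~Thouless and Y.-S.~Wu, \emph{Quantized Hall conductance as a topological invariant}, Phys. Rev. B \textbf{31} (1985), 3372--3377.

\bibitem{OAI} OpenAI, \emph{BKT universality for height and planar spin fields}, preprint, 2026, github.com/openai/math.

\bibitem{SS} E.~Sandier and S.~Serfaty, \emph{2D Coulomb gases and the renormalized energy}, Ann. Probab. \textbf{43} (2015), 2026--2083.

\bibitem{YM} K.~Yang and A.~H.~MacDonald, \emph{Nondissipative drag conductance as a topological quantum number}, arXiv:cond-mat/9904061.

\end{thebibliography}

\end{document}
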